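\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{examples}{Examples}
\newtheorem*{remark}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\HH{{\mathcal H}}
\def\ft{{\mathfrak t}}
\def\tb{\operatorname{tb}}
\def\rot{\operatorname{rot}}
\def\Khr{\widetilde{\mathit{Kh}}}

\title[Unknotting sequences of torus knots]{Bridge Numbers and Obstructions for Unknotting Sequences of Torus Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Baader, a quasipositive knot lies in an unknotting sequence of some torus knot exactly when its unknotting number and slice genus agree. We show that the torus knot needs only as many strands as the given knot has bridges, a bound that is optimal in general. We also disprove the natural extension of the theorem to all knots: there are two-bridge knots whose unknotting number agrees with every slice-torus invariant, but which lie in no unknotting sequence of any torus knot.
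\end{abstract}

\maketitle

\section{Introduction}

The Gordian distance $d(K,K')$ is the least number of crossing changes that turn a knot $K$ into a knot $K'$. The distance to the trivial knot is the unknotting number $u(K)$. The slice genus $g_*$ changes by at most one under a crossing change, and $u=g_*=\frac12(p-1)(q-1)$ for the torus knot $T(p,q)$ \cite{KM}. A knot $T$ \emph{can be unknotted via} $K$ if $K$ occurs in a shortest sequence of crossing changes from $T$ to the trivial knot, that is, if
$$d(T,K)+u(K)=u(T).$$

Baader \cite{Ba} proved that, for a quasipositive knot $K$, some torus knot can be unknotted via $K$ if and only if $u(K)=g_*(K)$. His torus knot has as many strands as a quasipositive braid for $K$, hence at least the braid index of $K$. The braid index is also the bound obtained by Feller and Krcatovich for the weaker problem with cobordisms in place of crossing changes \cite{FK}. Our first result replaces it by the bridge number.

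\begin{theorem}
Let $K$ be a quasipositive knot of bridge number $b$. There is a number $q_0$ such that
$$d(T(p,q),K)=u(T(p,q))-g_*(K)$$
for all coprime $p\geq b$ and $q\geq q_0$. In particular, $u(K)=g_*(K)$ if and only if all these torus knots can be unknotted via $K$.
\end{theorem}

\begin{examples}
Every quasipositive two-bridge knot with $u=g_*$ lies in an unknotting sequence of some $T(2,q)$, however large its braid index. Baader had observed this for $7_2$, $7_3$, $7_5$ and positive twist knots. The bound $p\geq b$ cannot be lowered for any $b$: the knot $T(b,b+1)$ has bridge number $b$, and no torus knot with fewer strands can be unknotted via it \cite{BL}.
\end{examples}

One would most like to remove the hypothesis of quasipositivity. If a positive torus knot $T$ can be unknotted via $K$, then
\begin{itemize}
\item[($*$)] $u(K)=g_*(K)$, and $K$ is a cross-section of a genus-minimising surface in the 4-ball bounded by a positive torus knot.
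\end{itemize}
Such cross-sections are studied in \cite{FLL}. Condition ($*$) implies $u(K)=\phi(K)$ for every slice-torus invariant $\phi$, that is, for every concordance homomorphism $\phi\leq g_*$ with equality on positive torus knots. Examples are $\tau$ and $\frac s2$. For quasipositive knots, ($*$) is equivalent to Baader's condition, so it is the natural candidate for a general criterion. We show that it is not sufficient.

Let $P(a_1,\ldots,a_r)$ be the boundary of a linear plumbing of unknotted annuli with $a_i$ full twists, where $1$ stands for the positive Hopf band. This is the two-bridge link with continued fraction $2a_1-1/(2a_2-\cdots)$.

\begin{theorem}
For $n\geq 3$, the knot $K_n=P(-2,-2,1,\ldots,1)$, with $2n+2$ entries equal to $1$, satisfies {\rm($*$)} and has unknotting number $n$. No torus knot can be unknotted via $K_n$.
\end{theorem}

The reason is the following distance formula. A bar denotes the mirror image.

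\begin{theorem}
Let $N=P(2,2)$ be the positive knot $7_4$. For every positive torus knot $T$,
$$d(\overline T,N)=u(T)+2.$$
\end{theorem}

The cobordism distance between $\overline T$ and $N$ is only $u(T)+1$. For trivial $T$, Theorem~3 is Lickorish's result $u(7_4)=2$ \cite{Li}. As in \cite{CL,OwS}, we use the spheres that crossing changes create in a double branched cover. The arguments there need a definite intersection form, which the cover of our cobordism lacks for large torus knots. We use the Khovanov filtration on Heegaard Floer homology instead.

\begin{remark}
Theorem~2 rules out any general criterion in terms of $u$, $g_*$ and slice-torus invariants: these take the same values on $K_n$ and on $T(2,2n+1)$. We do not obtain another description of all the knots in unknotting sequences of torus knots. For instance, our methods do not decide the case of $6_2$.
\end{remark}

Theorem~2 follows from Theorem~3. Changing one entry $a_i$ by $\pm1$ is a crossing change, and
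$$P(\ldots,a,0,a',\ldots)=P(\ldots,a+a',\ldots),\qquad P(\ldots,a,a',0)=P(\ldots,a).$$
So one crossing change turns $K_n$ into $K_{n-1}$, and $n+1$ of them turn it into $P(-2,-2)=\overline N$. Replacing the third and sixth $1$ of $K_3$ by $0$ gives $P(-2,-2,1,2,2,1)$. One more change gives
$$P(-2,-2,0,2,2,1)=P(-2,0,2,1)=P(0,1),$$
the trivial knot. Hence $u(K_n)\leq n$. Cutting the first two annuli gives a cobordism of genus one from $K_n$ to $T(2,2n+3)$, which has slice genus $n+1$. This proves $u(K_n)=g_*(K_n)=n$ and ($*$). If a positive torus knot $T$ could be unknotted via $K_n$, then
$$d(T,\overline N)\leq (u(T)-n)+(n+1),$$
contrary to Theorem~3. Negative torus knots are excluded by $\tau(K_n)>0$.

Theorem~1 rests on two lemmas about Legendrian knots in $\R^3$, which do not involve quasipositivity. Plat fronts are defined in Section~2.

\begin{lemma}
Every oriented Legendrian knot of bridge number $b$ is Legendrian isotopic to a knot with a plat front on $2b$ strands.
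\end{lemma}

\begin{lemma}
Let $L$ have a plat front on $2b$ strands. For large $k$, it can be turned into $T=T(b,kb+1)$ by $m$ crossing changes, where
$$\tb(L)-\rot(L)+2m=2u(T)-1.$$
\end{lemma}

A quasipositive knot $K$ has a Legendrian representative with $\tb-\rot=2g_*(K)-1$, namely a Legendrian approximation of a closed quasipositive braid \cite{Ru}. The lemmas then give $d(T,K)\leq u(T)-g_*(K)$ for some $T=T(b,q_0)$. By a theorem of Feller \cite{Fe}, $T(p,q)$ can be unknotted via $T(b,q_0)$ whenever $p\geq b$ and $q\geq q_0$. The same inequality therefore holds for $T(p,q)$. The opposite inequality is the slice genus bound, and Theorem~1 follows.

We prove the two lemmas in Sections~2 and~3, and Theorem~3 in Sections~4 and~5.

\section{From bridge positions to plat fronts}

We use the contact form $dz-y\,dx$ and draw fronts in the $(x,z)$-plane, so that the strand of smaller slope is the overstrand. Consider three kinds of blocks on $2b$ horizontal strands:
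\begin{itemize}
\item[$X$:] two adjacent strands cross;
\item[$S$:] the bottom strand moves to the top in a zigzag with two cusps, whose middle segment passes over all other strands;
\item[$Z$:] the top strand moves to the bottom in a zigzag with two cusps, whose middle segment passes under all other strands.
\end{itemize}
A \emph{plat front} is a concatenation of such blocks, closed by $b$ nested cusps on either side. We require that at both ends the upper $b$ strands are oriented to the right.

The main input is a theorem of Etnyre and V\'ertesi \cite[Theorem~3.1 and Corollary~3.2]{EV}: \emph{a Legendrian tangle in a box $[-R,R]\times D^2$ that is horizontal near its ends and smoothly a braid is Legendrian isotopic to a concatenation of blocks $X$, $S$, $Z$.} The end points may slide vertically during the isotopy.

\begin{proof}[Proof of Lemma~1]
Let $L$ be the given Legendrian knot. Represent its knot type by a smooth braid on $2b$ strands running in the $x$-direction, closed on either side by $b$ nested arcs, each crossing the $x$-axis once. Let $\rho_\pm$ be the rays of the $x$-axis from the innermost arcs to $\pm\infty$. A compactly supported isotopy carries this plat to $L$, and we keep the names $\rho_\pm$ for the images of the rays. We now move the graph $L\cup\rho_-\cup\rho_+$ by isotopies that need not be rigid at its $2b$ vertices.

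First keep $L$ fixed and make the rays Legendrian. Near each vertex, replace the ray by a short Legendrian segment that crosses $L$ inside the contact plane; we are free to choose the side from which it crosses. Then approximate the remaining edges by Legendrian arcs.

Sliding the rays along themselves towards infinity is a Legendrian isotopy, and so extends to a compactly supported contact isotopy. After applying it, we may assume that $\rho_\pm$ lie in the $x$-axis again. Near a vertex, $L$ is now a graph over the $y$-coordinate. A local Legendrian isotopy turns the vertex into a cusp pointing outwards along the ray. We choose the sides above so that the upper branch of each of these cusps is oriented to the right.

Take a box $B=[-R,R]\times D^2$ with $L$ in its interior. Stretch the $2b$ cusps along the rays until their tips leave $B$. Do this from the outermost cusp inwards, each time in a neighbourhood of the axis so thin that it misses the rest of $L$. Outside $B$ we obtain two families of nested cusps, whose branches we make horizontal near $\partial B$.

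The complement of $B$ in $S^3$ is a regular neighbourhood of the arc $\rho_-\cup\{\infty\}\cup\rho_+$ relative to $L$. The side of the box encircles the edge through $\infty$. The same is true for the box around the smooth braid we started with, and the isotopy type of the graph has not changed. By uniqueness of regular neighbourhoods, $L\cap B$ is smoothly a braid. The theorem of Etnyre and V\'ertesi completes the proof.
\end{proof}

\section{From plat fronts to torus knots}

For a front of writhe $w$, the number $\tb-\rot$ equals $w$ minus the number of cusps traversed downwards. In a plat front these are the $b$ closing cusps on the right and the cusps of the downward zigzags. If there are $r$ downward zigzags, then
\begin{equation}
\tb(L)-\rot(L)=w-b-2r.
\label{sl}
\end{equation}

\begin{proof}[Proof of Lemma~2]
Straighten all zigzags, to obtain an ordinary plat diagram of writhe $w$. At every level, $b$ strands run \emph{forward}, that is, to the right, and $b$ strands run \emph{backward}. Call a crossing \emph{bad} if a backward strand passes over a forward strand.

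A block $S$ on a forward strand and a block $Z$ on a backward strand contain no bad crossings. The other blocks $S$ and $Z$ are exactly the $r$ downward zigzags. In such a block, one strand passes over all others, or under all others. It has negative crossings with the $b-1$ strands of its own direction and positive crossings with the remaining $b$ strands. Moving this strand through the point at infinity of the bridge sphere switches all these crossings. This isotopy removes the bad crossings of the block and lowers the writhe by two.

The remaining bad crossings are blocks $X$ between strands of opposite directions, so they are negative. Change them all, and let $m_1$ be their number. The new diagram has writhe $w-2r+2m_1$, and its forward strands form a layer above its backward strands. Slide the two layers apart. This preserves the writhe and produces the closure of a braid $\beta$ on $b$ strands. By (\ref{sl}),
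$$w(\beta)-b=\tb(L)-\rot(L)+2m_1.$$

The last step is Baader's \cite{Ba}; here is a short algebraic version. After a conjugation, $\beta$ has the same permutation as $\delta=\sigma_1\cdots\sigma_{b-1}$. Thus $\beta^{-1}\delta$ is a word in the standard generators $A_{ij}^{\pm1}$ of the pure braid group. Each $A_{ij}$ is conjugate to $\sigma_1^2$, and the central element $\delta^b$ is a product of all the $A_{ij}$. Hence $\delta^bA_{ij}^{-1}$ is a product of conjugates of $\sigma_1^2$, and so is $\beta^{-1}\delta^{kb+1}$ for large $k$. Multiplying by such a conjugate is a crossing change that raises the writhe by two. Since $w(\delta^{kb+1})-b=2u(T)-1$, the total number of crossing changes is as claimed.
\end{proof}

\section{From bands to filtered maps}

Floer and Khovanov homology have coefficients in $\F=\Z/2$. We write $\Sigma(L)$ for the double branched cover of $L$ and put $\HH(L)=\widehat{HF}(\Sigma(L))$.

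Fix a pointed, oriented link diagram with $n$ crossings, together with finitely many disjoint bands that lie in the projection plane and respect the orientation. Surgery on any subset of the bands gives a diagram with the same crossings. If $L$ and $L'$ are two knots arising in this way, the bands at which they differ form a cobordism between them. Its double branched cover $W$ consists of 2-handles. For $z\in H_2(W;\Z)$ and a $\mathrm{Spin}^c$ structure $\ft_0$ on $W$, define maps from $\HH(L)$ to $\HH(L')$ by
$$F_W=\sum_{\ft}F_{W,\ft},\qquad M_z=\sum_{\ft}\langle \ft-\ft_0,z\rangle\,F_{W,\ft}.$$

\begin{lemma}
For each of these knots $L$ there is a descending filtration $\HH^k(L)$ of $\HH(L)$. It is the limit of a spectral sequence whose second page is the reduced Khovanov homology $\Khr(\overline L)$, with $k$ the homological degree. For any two of the knots:
\begin{enumerate}
\item[(a)] $F_W$ is the limit of a morphism of spectral sequences that is Khovanov's cobordism map on the second page. In particular, $F_W(\HH^k(L))\subset\HH^k(L')$.
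\item[(b)] $M_z(\HH^k(L))\subset\HH^{k-1}(L')$.
\end{enumerate}
\end{lemma}

The spectral sequence is due to Ozsv\'ath and Szab\'o \cite{OS1}, and filtered band maps as in (a) appear in \cite{Ro,BHL}. The new point is (b). All knots are treated in one diagram, so no invariance of the filtration is needed.

\begin{proof}
\emph{The complexes.} The crossing arcs and the cores of the bands lift to knots in the double cover. Choose a pointed Heegaard surface such that the former are cores of handles of the $\beta$-handlebody and the latter are cores of handles of the $\alpha$-handlebody. Each of our knots then has its own system of $\alpha$-curves. If $\alpha$ and $\alpha'$ belong to $L$ and $L'$, then $\alpha_i'$ meets $\alpha_i$ once if it corresponds to a band at which $L$ and $L'$ differ. Otherwise it is a small translate of $\alpha_i$. As in \cite[Section~4]{OS1}, there is a system $\beta(v)$ for each $v\in\{0,1,\infty\}^n$, where $v_j=\infty$ leaves the $j$-th crossing unresolved. We achieve admissibility by winding.

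Let $C=\bigoplus_v\widehat{CF}(\alpha,\beta(v))$. Its differential $\partial$ counts holomorphic polygons with one edge on $\alpha$ and the other edges on an increasing chain of systems $\beta(v)$. We use three facts from \cite[Sections~4 and~6]{OS1}.
\begin{enumerate}
\item[(i)] The contributions of polygons with $\beta$-edges only cancel, so $\partial^2=0$.
\item[(ii)] Fixing all coordinates of $v$ but one gives an acyclic subquotient of $C$.
\item[(iii)] Filter the part of $C$ over $\{0,1\}^n$ by $\sum v_i-n_-$, where $n_-$ is the number of negative crossings of the mirrored diagram. The first page is the reduced Khovanov complex of $\overline L$; the 2-handle maps of planar bands between crossingless diagrams are Khovanov's merge and split maps.
\end{enumerate}
For $J\subset\{1,\ldots,n\}$, let $C_J$ be the subquotient on which $v_j=\infty$ exactly for $j\in J$. By (ii), the components $C_J\to C_{J\cup\{j\}}$ of $\partial$ are quasi-isomorphisms; we call them connecting maps. They commute up to homotopy, because $\partial^2=0$. They therefore identify the homology of every $C_J$ with that of $C_{\{1,\ldots,n\}}$, which is $\HH(L)$. The filtration $C^k$ of $C_\emptyset$ in (iii) defines $\HH^k(L)$.

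Define $C'$ in the same way from $\alpha'$. Let $f\colon C\to C'$ count polygons with an additional edge on $\alpha'$ and a corner at the top generator $\Theta$ of $\widehat{CF}(\alpha',\alpha)$. By (i) and the associativity relations, $f$ is a chain map. It decreases no coordinate of $v$, so it is filtered and commutes with the connecting maps up to homotopy. At each vertex $v$ it is the triangle map of the 2-handles. This gives $F_W$ at $v=(\infty,\ldots,\infty)$, and Khovanov's map on the first page. Part (a) follows.

\emph{Weights.} Let $\gamma_j$ be a parallel copy of the $j$-th curve of $\beta(\infty,\ldots,\infty)$, disjoint from the small translates of that curve and from all $\beta$-curves with another index. Let $\gamma$ be a sum of curves $\gamma_j$. Over $R=\F[\varepsilon]/(\varepsilon^2)$, count each polygon $\psi$ with the weight
$$(1+\varepsilon)^{\partial_\alpha\psi\cdot\gamma},$$
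where $\partial_\alpha\psi$ is the chain on the Heegaard surface traced out by the $\alpha$-edge. Polygons without an $\alpha$-edge have weight one. Weights multiply under juxtaposition, so we obtain a complex $C(\gamma)=C\otimes R$ with differential $\partial_\gamma$. Adding $\gamma_j$ to $\gamma$ adds a term $\varepsilon A_j$ to the differential, where $A_j$ commutes with $\partial$.

The total boundary of a polygon is null-homologous. Hence $\partial_\alpha\psi\cdot\gamma_j=0$ for a polygon counted by $\partial$ whose $\beta$-edges miss $\gamma_j$. So $A_j=0$ for $j>n$, and for $j\leq n$ the operator $A_j$ vanishes on the subcomplex $v_j=\infty$. In particular, $C_{\{1,\ldots,n\}}(\gamma)$ is untwisted. The weighted connecting maps are still quasi-isomorphisms, and they identify the homology of $C_\emptyset(\gamma)$ with $\HH(L)\otimes R$.

\emph{Claim. For every $\gamma$ and every $x\in\HH^k(L)$, the class $x\otimes1$ is represented in $C_\emptyset(\gamma)$ by a cycle $u=u_0+\varepsilon u_1$ with $u_0\in C^k$ and $u_1\in C^{k-1}$.}

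This is clear for $\gamma=0$. We pass from $\gamma$ to $\gamma+\gamma_j$, with $j\leq n$. Consider the subquotient $C_\emptyset\oplus C_{\{j\}}$ of $C$, and in it the subcomplex $E$ on which $\sum_{i\neq j}v_i-n_-\geq k-1$. It contains $u_0$, is preserved by $A_j$, and is acyclic by (ii). The element $\partial u_0$ lies in $C_{\{j\}}$, where $A_j$ vanishes. Thus $A_ju_0$ is a cycle, and $A_ju_0=\partial e$ for some $e\in E$. In our subquotient,
$$\partial_{\gamma+\gamma_j}(u+\varepsilon e)=\partial_\gamma u+\varepsilon(A_ju_0+\partial e)=\partial_\gamma u.$$
The component $e_0$ of $e$ in $C_\emptyset$ lies in $C^{k-1}$. The equation says that $u+\varepsilon e_0$ is a cycle of $C_\emptyset(\gamma+\gamma_j)$, whose image in $C_{\{j\}}(\gamma+\gamma_j)=C_{\{j\}}(\gamma)$ is homologous to the image of $u$. The remaining connecting maps are the same for $\gamma$ and $\gamma+\gamma_j$. This proves the claim.

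\emph{Proof of (b).} Represent $z$ by a triply periodic domain for $\alpha'$, $\alpha$ and $\beta(\infty,\ldots,\infty)$. Let $\gamma$ be the $\beta$-part of its boundary, pushed onto the curves $\gamma_j$. Then $\gamma$ is homologous to a combination of $\alpha$- and $\alpha'$-curves. So $\alpha_i\cdot\gamma=0$ whenever $\alpha'_i$ is a translate of $\alpha_i$, and the two bigons between these curves have equal weights. Hence $\Theta$ remains a cycle, and the weighted count gives a chain map
$$f+\varepsilon f'\colon C(\gamma)\longrightarrow C'\otimes R,$$
whose target is untwisted.

Apply the Chern class formula \cite[Proposition~6.3]{OS3} to a triangle $\psi$ at the vertex $(\infty,\ldots,\infty)$. Place the body of the dual spider next to the corner $\Theta$, and run its third leg along the $\alpha$-edge. The formula becomes
$$\langle c_1(\mathfrak s(\psi)),z\rangle=\pm2\,\partial_\alpha\psi\cdot\gamma+\text{constant}.$$
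Therefore $f'$ induces $M_z$ at this vertex, up to a multiple of $F_W$. For $x$ and $u$ as in the claim, the class $M_z(x)$ is thus represented by $fu_1+f'u_0$, up to a multiple of $F_W(x)$. Both lie in filtration level $k-1$.
\end{proof}

\section{From torus knots to the knot $7_4$}

For a knot $\widetilde L$ in a rational homology sphere $Y$ and a non-zero class $x\in\widehat{HF}(Y)$, let $\tau_x(\widetilde L)$ be the lowest Alexander filtration level that contains a representative of $x$. We need three results.

\begin{enumerate}
\item[(A)] Let $X$ be a Stein filling of $(Y,\xi)$ with canonical $\mathrm{Spin}^c$ structure $\ft_J$, viewed as a cobordism from $-Y$ to $S^3$. Then $F_{X,\ft}(c(\xi))$ is the generator for $\ft=\ft_J$, and zero otherwise (\cite{Pl}, \cite[Lemma~2.11]{Gh}).
\item[(B)] Let $\widetilde L$ be a null-homologous transverse knot in $(Y,\xi)$. If $x\in\widehat{HF}(Y)$ pairs non-trivially with $c(\xi)$, then $\operatorname{sl}(\widetilde L)\leq2\tau_x(\widetilde L)-1$ (\cite[Theorem~1.2]{He}, applied to a Legendrian approximation).
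\item[(C)] Let $G\subset W$ be a cobordism from $\widetilde L$ to $\widetilde L'$, and let $F_{W,\ft}(x)=x'\neq0$. Then, by \cite[Theorem~1]{HR},
$$\langle c_1(\ft),[G]\rangle+[G]^2+2\bigl(\tau_{x'}(\widetilde L')-\tau_x(\widetilde L)\bigr)\leq2g(G).$$
\end{enumerate}
Below, $\widetilde T$ and $\widetilde N$ are the lifts of the branch knots. Both $T$ and $N$ are invertible, so their string orientations play no role.

\begin{proof}[Proof of Theorem~3]
Put $g=u(T)$. Since $u(N)\leq2$, we have $d(\overline T,N)\leq g+2$. Suppose that $m\leq g+1$ crossing changes turn $\overline T$ into $N$. As $\tau(N)-\tau(\overline T)=g+1$, we have $m=g+1$, and each change turns a negative crossing into a positive one.

We use three cobordisms made of oriented bands. The first leads from $\overline T$ to $N$, with two bands for each crossing change. The second leads from $\overline T$ to the trivial knot, by cutting $2g$ bands of the fibre surface. The third leads from the trivial knot to $N$, by attaching the two bands of the plumbing. Call their double branched covers $W$, $V$ and $X$. By general position, all these bands can be attached to $\overline T$ disjointly. After shrinking them, they lie in the plane of one diagram, so Lemma~3 applies. For a trivial knot $U$, we have $\HH^0(U)=\HH(U)=\F$ and $\HH^1(U)=0$.

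\medskip
\emph{Step 1: four contact structures on $\Sigma(N)$.} Let $P$ be a once-punctured torus with curves $a$, $b$ meeting once. Attach 2-handles to $P\times D^2$ along $a$ and $b$, on two pages of the boundary. They cancel the 1-handles, so the result is a 4-ball. If both framings are $-1$ relative to the pages, then $P\times\{0\}$ is the pushed-in fibre surface of the positive trefoil. Lowering a framing by one adds a full twist to the corresponding band. With both framings $-2$, we get the pushed-in plumbing bounded by $N$.

It follows that $X$, with a ball filled in, is $P\times D^2$ with four 2-handles of framing $-2$, attached along $a,b,a,b$ on successive pages. The binding is $\widetilde N$. The two pairs of parallel handles give a basis $v_a,v_b$ of $H_2(X)$, with $v_a^2=v_b^2=-4$ and $v_a\cdot v_b=\pm1$.

Realise the four curves as Legendrian knots on their pages and stabilise each once. Every choice of signs gives a Stein structure on $X$. The first Chern class vanishes on $v_a$ if the two copies of $a$ are stabilised with the same sign, and takes the values $\pm2$ otherwise. The same holds for $v_b$. For $k,l\in\{0,1\}$, we thus obtain Stein structures with canonical $\mathrm{Spin}^c$ structures $\ft_{kl}$ such that
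\begin{equation}
\begin{gathered}
\langle c_1(\ft_{kl}),v_a\rangle=2k,\qquad\langle c_1(\ft_{kl}),v_b\rangle=2l,\\
c_1(\ft_{kl})^2=-\tfrac8{15}(2k^2\pm kl+2l^2).
\end{gathered}
\label{square}
\end{equation}
Let $\lambda_{kl}\colon\HH(N)\to\F$ be the pairing with the contact class of the boundary. By (A) and duality,
\begin{equation}
\lambda_{kl}(F_{X,\ft}(1))=1\iff\ft=\ft_{kl}.
\label{stein}
\end{equation}
The surgeries miss a page, so $\widetilde N$ stays transverse, with self-linking number $-\chi(P)=1$. By (B),
\begin{equation}
\lambda_{kl}(x)=1\ \Longrightarrow\ \tau_x(\widetilde N)\geq1.
\label{tight}
\end{equation}

\medskip
\emph{Step 2: the filtration on $\HH(N)$.} The knot $N$ is positive and alternating, with Jones polynomial $t-2t^2+3t^3-\cdots-t^8$. Its reduced Khovanov homology is thin \cite{MO}. So $\Khr(\overline N)$ vanishes in positive degrees, and has dimensions $1$ and $2$ in degrees $0$ and $-1$. Hence $\HH^1(N)=0$, $\dim\HH^0(N)\leq1$ and $\dim\HH^{-1}(N)\leq3$.

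Apply Lemma~3 to $X$, with $\ft_0=\ft_{00}$. The class $\theta=F_X(1)$ lies in $\HH^0(N)$, and $M_{v_a}(1)$, $M_{v_b}(1)$ lie in $\HH^{-1}(N)$. By (\ref{square}) and (\ref{stein}), $\lambda_{kl}$ takes the values $1$, $k$, $l$ on these three classes. They are therefore independent. So $\theta$ spans $\HH^0(N)$, the three classes span $\HH^{-1}(N)$, and
\begin{equation}
\lambda_{00}+\lambda_{01}+\lambda_{10}+\lambda_{11}=0\quad\text{on }\HH^{-1}(N).
\label{sum}
\end{equation}

\medskip
\emph{Step 3: the contact class of $T$ maps to $\theta$.} The 4-ball has a positive Lefschetz fibration whose fibre is the pushed-in fibre surface of $T$. Its double cover along this fibre is again such a fibration. It is thus a Stein filling of the contact structure on $\Sigma(T)$ supported by the lifted open book. Let $c\in\widehat{HF}(-\Sigma(T))=\HH(\overline T)$ be the contact class. It is homogeneous, and $F_V(c)\neq0$ by (A). By its definition \cite{OS2}, $\tau_c(\widetilde T)=-g$.

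Since $T$ is positive, $\Khr(T)$ vanishes in negative degrees and is one-dimensional in degree $0$ \cite{Kh}. Thus $c\in\HH^0(\overline T)$. Moreover $c\notin\HH^1(\overline T)$, because $F_V$ vanishes there. So $c$ represents the generator of $\Khr^0(T)$.

Khovanov's map $\Khr^0(T)\to\Khr^0(\overline N)$ is non-zero, by Rasmussen's argument (\cite{Ra}; see \cite{LS} for coefficients in $\F$). Indeed, reduced Bar-Natan homology over $\F[h]$, modulo torsion, is generated by a class of homological degree $0$ and quantum degree $s$. Here $h$ has quantum degree $-2$. A connected cobordism of genus $m$ lowers the quantum degree by $2m$ and sends non-torsion classes to non-torsion classes. As $s(T)-2m=-2=s(\overline N)$, the image of the generator is not divisible by $h$. Its reduction to $\Khr^0(\overline N)$ is therefore non-zero.

By Step~2, the generator of $\Khr^0(\overline N)$ survives to the limit, where it is represented by $\theta$. Lemma~3(a) now gives $F_W(c)=\theta$. Consequently each of the four sets
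$$\mathcal T_{kl}=\{\ft\in\mathrm{Spin}^c(W):\lambda_{kl}(F_{W,\ft}(c))=1\}$$
has an odd number of elements.

\medskip
\emph{Step 4: the spheres of the crossing changes.} Near the $i$-th crossing change, our cobordism is the smoothing $z_1z_2=\delta$ of a node. Its double cover $w^2=z_1z_2-\delta$ is a neighbourhood of a sphere $x_i$ with $x_i^2=-2$. This sphere meets the branch surface in its equator, which is a non-separating curve on that surface.

The branch surface has genus $m$. It is rationally null-homologous, since the deck transformation fixes it and acts as $-1$ on $H_2(W;\mathbb Q)$. Cut it along the equator and glue in the two hemispheres. This gives an embedded cobordism from $\widetilde T$ to $\widetilde N$, of genus $m-1=g$, in one of the classes $\pm x_i$. The deck transformation provides the other sign. For $\ft\in\mathcal T_{kl}$, inequality (C) and (\ref{tight}) yield
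$$\pm\langle c_1(\ft),x_i\rangle-2+2(1+g)\leq2g.$$
Hence $\langle c_1(\ft),x_i\rangle=0$ for all $i$. Fix $\ft_0\in\mathcal T_{00}$. For every $\ft$ in any of the four sets, $\ft-\ft_0$ lies in
$$\Lambda=\{y\in H^2(W;\Z):\langle y,x_i\rangle=0\text{ for all }i\}.$$

\medskip
\emph{Step 5: parity.} Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. The cobordism $W$ is a union of $m$ pieces, one for each crossing change. Each piece has two 2-handles, and its ends have first homology of odd order. Over $\Z_{(2)}$, the intersection form of $W$ is therefore an orthogonal sum of $m$ unimodular forms of rank two, the $i$-th of which contains $x_i$. Since $x_i^2=-2$, the class $x_i$ is non-zero and isotropic modulo $2$. It thus spans its own orthogonal complement in the $i$-th summand modulo $2$. It follows that $y\cdot y'\in2\Z_{(2)}$ for all $y,y'\in\Lambda$.

Consider the function
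$$\varphi(y)=\tfrac18\bigl(c_1(\ft_0+y)^2-c_1(\ft_0)^2\bigr)=\tfrac12\bigl(c_1(\ft_0)\cdot y+y^2\bigr)\in\Z_{(2)}.$$
We have $\varphi(y+y')=\varphi(y)+\varphi(y')+y\cdot y'$, so $\varphi$ is additive modulo $2$ on $\Lambda$. Now $\Lambda$ is a direct summand of $H^2(W;\Z)$, a group without $2$-torsion. Hence there is a class $z\in H_2(W;\Z)$ with $\varphi(y)\equiv\langle y,z\rangle$ modulo $2$ for all $y\in\Lambda$.

For $\ft\in\mathcal T_{kl}$, the classes $F_{W,\ft}(c)$ and $F_{X,\ft_{kl}}(1)$ have the same degree, because both pair non-trivially with the same contact class. A cobordism map shifts degrees by $\frac14(c_1^2-2\chi-3\sigma)$ \cite{OS3}. So $c_1(\ft)^2-c_1(\ft_{kl})^2$ is independent of $\ft$, $k$ and $l$. With (\ref{square}), this gives
$$\langle\ft-\ft_0,z\rangle\equiv\varphi(\ft-\ft_0)=\tfrac18c_1(\ft_{kl})^2\equiv kl\pmod2.$$
As $\mathcal T_{kl}$ has an odd number of elements, $\lambda_{kl}(M_z(c))=kl$. The sum of these four values is $1$. But $M_z(c)\in\HH^{-1}(N)$ by Lemma~3(b), so the sum is $0$ by (\ref{sum}). This contradiction proves the theorem.
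\end{proof}

\end{document}
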